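\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\H{\mathbb{H}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\sB{\mathscr{B}}
\def\pa{\partial}
\def\ve{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title{\bf Sharp Sobolev trace inequalities of order four\\ on Poincar\'e--Einstein three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} We prove that the fourth order Sobolev trace inequality of the three-ball holds on an oriented Poincar\'e--Einstein three-manifold if and only if the limit set has dimension at most $3/2$. The sharp constant is then attained, and it is positive except on hyperbolic space. We also solve the fractional Yamabe problem of every order $2\gamma\in(2,4)$ on the conformal infinity, with no curvature or spectral hypothesis.

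\medskip
\noindent{\bf 2020 MSC:} 53C18, 46E35 (30F40, 35R11, 58J32)}

\section{Introduction}

Ache and Chang \cite{AC} obtained sharp fourth order trace inequalities on balls of dimension at least four by regarding the ball as a Poincar\'e--Einstein manifold. In dimension three the boundary operator has order larger than the dimension of the boundary. The Sobolev exponent and the sharp constant both become negative. This case was treated by Chen and Zhang \cite{CZ}.

The inequalities on $\S^2$ behind their theorem belong to a family due to Frank, K\"onig and Tang \cite{FKT}; see also Gong, Yang and Zhang \cite{GYZ}. Unless stated otherwise,
\[
1<\gamma<2,\qquad \sigma=\gamma-1,\qquad \lambda_\gamma=\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}>0,
\]
and $P_{2\gamma}$ is the fractional GJMS operator of order $2\gamma$. Note that $\lambda_{3/2}=3/8$.

\begin{thmA}[\cite{FKT}; see also \cite{CZ} for $\gamma=3/2$]
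For $0<f\in H^\gamma(\S^2)$,
\[
-\lambda_\gamma(4\pi)^\gamma\Big(\int_{\S^2}f^{-2/\sigma}\ud V\Big)^{-\sigma}\leqslant\int_{\S^2}fP_{2\gamma}f\ud V .
\]
Equality holds if and only if $f^{-2/\sigma}g_{\S^2}$ has constant curvature.
\end{thmA}

The operators involved exist on every Poincar\'e--Einstein manifold, so one is led to ask: \emph{On which Poincar\'e--Einstein three-manifolds do these inequalities hold, and are their sharp constants attained?} With a negative exponent, even finiteness of the constant is a real issue. One nonnegative function that has a zero and negative energy makes it $-\infty$. We answer the question in full.

A connected oriented Poincar\'e--Einstein three-manifold is a noncompact quotient $(X,g_+)=\H^3/G$, where $G\subset PSL(2,\mathbb C)$ is torsion-free and convex cocompact. Let $\Lambda\subset\S^2$ be the limit set, $\delta$ its Hausdorff dimension ($\delta=0$ for $\H^3$), and $\Omega=\S^2\setminus\Lambda$. The conformal infinity is the closed, possibly disconnected, surface $\Sigma=\Omega/G$. We call $X$ \emph{Fuchsian} if $G$ preserves a round disc and acts cocompactly on it. Then $\Sigma$ has two components $\Sigma_\pm$.

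A \emph{minimal compactification} is a smooth metric $\bar g=r^2g_+$ on $\overline X=X\cup\Sigma$ for which $\Sigma$ is minimal. Let $A$ be its Schouten tensor, $J=\operatorname{tr}A$, $Q=-\Delta J-2|A|^2+\frac32J^2$, and $\nu$ the outward unit normal. On
\[
\cN=\{U\in C^\infty(\overline X):\ \pa_\nu U=0\text{ on }\Sigma\}
\]
we consider the conformally invariant Paneitz energy
\[
\cE[U]=\int_X\Big((\Delta U)^2-4A(\nabla U,\nabla U)+J|\nabla U|^2-\frac12QU^2\Big)\ud V_{\bar g}-\frac12\int_\Sigma(\pa_\nu J)U^2\ud V .
\]
For $X=\H^3$ it is, after a conformal change, the energy in \cite[Theorem 1.1]{CZ}.

\begin{thm}\label{thm:trace}
Let $\bar g$ be a minimal compactification of $X$.

\emph{(1)} Suppose $\delta\leqslant3/2$. There is a largest real number $S(X)$ such that
\begin{equation}\label{trace}
S(X)\Big(\int_\Sigma U^{-4}\ud V\Big)^{-1/2}\leqslant\cE[U]
\end{equation}
for all $U\in\cN$ with $U|_\Sigma>0$, and equality is attained. Moreover,
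\[
S(\H^3)=-\tfrac34(4\pi)^{3/2},\qquad\text{whereas}\qquad S(X)>0\quad\text{if }X\ne\H^3 .
\]
If $X$ is Fuchsian, then $S(X)=\frac34|2\pi\chi(\Sigma)|^{3/2}$.

\emph{(2)} Suppose $\delta>3/2$. Then $\cE$ is unbounded below on the positive functions in $\cN$ with $U|_\Sigma=1$. In particular, \eqref{trace} fails for every constant.
\end{thm}

The inequality on the boundary needs no restriction on $\delta$. Fix a metric $h$ in the conformal class of $\Sigma$, and put
\[
E[f]=\int_\Sigma fP_{2\gamma}f\ud V_h,\qquad
Y_\gamma(X)=\inf_{0<f\in H^\gamma(\Sigma)}E[f]\Big(\int_\Sigma f^{-2/\sigma}\ud V_h\Big)^{\sigma}.
\]
The operator $P_{2\gamma}$ can have negative eigenvalues; it does on every Fuchsian manifold. Our central result is that its energy nevertheless has a sign on nonnegative functions.

\begin{thm}\label{thm:positive}
Let $X\ne\H^3$. Then $E[f]\geqslant0$ for all $0\leqslant f\in H^\gamma(\Sigma)$. Equality holds for $f\not\equiv0$ if and only if $X$ is Fuchsian, $f$ vanishes on one component of $\Sigma$, and $f^{-2/\sigma}h$ is a metric of constant Gauss curvature on the other.
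\end{thm}

The fractional $Q$-curvature is $Q_{2\gamma}=-\sigma^{-1}P_{2\gamma}1$. Thus, if $X\neq\H^3$, every metric in the conformal infinity has negative total $Q_{2\gamma}$-curvature.

\begin{thm}\label{thm:yamabe}
For every $X$, the invariant $Y_\gamma(X)$ is finite and is attained by a smooth positive function. Hence $\Sigma$ carries a conformal metric of constant $Q_{2\gamma}$-curvature. If $X\ne\H^3$, then in addition:
\begin{enumerate}
\item[(1)] $Y_\gamma(X)>0$.
\item[(2)] Every smooth negative function on $\Sigma$ is the $Q_{2\gamma}$-curvature of a conformal metric, and the set of metrics realizing it is compact in $C^\infty$.
\item[(3)] If $X$ is Fuchsian, then $Y_\gamma(X)=\lambda_\gamma|2\pi\chi(\Sigma)|^\gamma$, and the minimizing metrics are the constant multiples of the hyperbolic metric.
\end{enumerate}
\end{thm}

Energy and trace inequalities on general Poincar\'e--Einstein manifolds were developed by Case and Chang \cite{CC}, Case \cite{Case1}, and Flynn, Lu and Yang \cite{FLY}. The reduction of Theorem \ref{thm:trace} to the boundary follows their pattern. For the fractional Yamabe problem of order less than the boundary dimension, see \cite{GQ,KMW,MN}. For the nonlocal operators of larger order considered here, the earlier results known to us concern the round sphere. In the related problem for the Paneitz operator on closed three-manifolds, Hang and Yang \cite{HY} showed that minimizers exist once the energy is positive on functions with a zero. Theorem \ref{thm:positive} supplies this kind of positivity, and we then use their variational argument.

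The proof of Theorem \ref{thm:positive} has two ingredients. First, $Q_{2\gamma}\leqslant0$ at any point where the Gauss curvature attains a nonpositive minimum. The idea of examining a $Q$-curvature at a minimum of the scalar curvature appears in Gursky and Malchiodi \cite{GM} and in \cite{CC}, for metrics of nonnegative scalar curvature. We need negative minima, and treat them by the level set method used for Bol's inequality \cite{Bandle,Suzuki}. Second, a family of obstacle problems deforms an arbitrary metric by enlarging it only where its curvature is minimal. The energy decreases along this deformation.

Section \ref{S2} introduces the operators. Section \ref{S3} reduces the trace inequality to the boundary and outlines the rest of the proof. The pointwise comparison is established in Section \ref{S4}, and Theorem \ref{thm:positive} in Section \ref{S5}. Section \ref{S6} deals with extremal functions and completes the proofs.

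\section{Background}\label{S2}

If $X\neq\H^3$, then $\Lambda$ contains at least two points. In that case no component of $\Sigma$ is a sphere, since a sphere would lift to a compact component of $\Omega$.

We use the following theorem of Sullivan \cite{Su1,Su2}. The bottom $\lambda_0$ of the $L^2$ spectrum of $-\Delta_{g_+}$ equals $1$ if $\delta\leqslant1$. If $\delta>1$, it equals $\delta(2-\delta)$ and has a positive $L^2$ eigenfunction. In particular,
\begin{equation}\label{sullivan}
\lambda_0\geqslant3/4\quad\Longleftrightarrow\quad\delta\leqslant3/2 .
\end{equation}

\subsection{The Paneitz operator and its boundary operator}

The boundary of a minimal compactification is umbilic, hence totally geodesic. On $\cN$, the Paneitz operator and its third order boundary operator (see \cite{Case2}) are
\[
P_4U=\Delta^2U+\operatorname{div}\big((4A-J\bar g)\nabla U\big)-\tfrac12QU,\qquad
\sB U=-\pa_\nu\Delta U-\tfrac12(\pa_\nu J)U .
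\]
The Codazzi equation gives $A(\nu,\cdot)=0$ on $T\Sigma$. Integration by parts therefore yields
\begin{equation}\label{green}
\cE[U,W]=\int_XWP_4U\ud V_{\bar g}+\int_\Sigma W\sB U\ud V,\qquad U,W\in\cN,
\end{equation}
for the symmetric bilinear form of $\cE$.

The other minimal compactifications are $\hat g=V^{-4}\bar g$ with $0<V\in\cN$, and $\hat P_4U=V^7P_4(VU)$. Differentiating
\[
\hat J=2V^3\Delta V-4V^2|\nabla V|^2+JV^4
\]
gives $\pa_{\hat\nu}\hat J=-2V^5\sB V$. Applying this to $V$ and to $VU$, we get $\hat\sB U=V^5\sB(VU)$ for positive $U\in\cN$, and by linearity for all $U\in\cN$. Hence $\cE_{\hat g}[U]=\cE_{\bar g}[VU]$.

\subsection{Fractional GJMS operators on $\Sigma$}

In a stereographic coordinate $y\in\R^2$, write the lift of $h$ to $\Omega$ as $e^{2w}|\mathrm{d}y|^2$. To $f\in C(\Sigma)$ we associate
\begin{equation}\label{lift}
u=e^{-\sigma w}f\quad\text{on }\Omega,\qquad u=0\quad\text{on }\Lambda .
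\end{equation}
Then $u\circ T=|T'|^\sigma u$ for $T\in G$. The spherical derivatives of the elements of $G$ are square summable, locally uniformly in $\Omega$, because $\S^2$ has finite area. It follows that $(1+|y|^2)^{-\sigma}u$ extends continuously to $\S^2$.

The operator $P_{2\gamma}$ is given on $\Omega$, in the sense of distributions, by
\begin{equation}\label{defP}
P_{2\gamma}f=e^{-(2+\sigma)w}(-\Delta)^\gamma u .
\end{equation}
By the M\"obius covariance of $(-\Delta)^\gamma$ (see \cite{Branson}), this is independent of the coordinate and descends to $\Sigma$. If $u$ is smooth near $x$, then $(-\Delta)^\gamma u(x)$ is the finite part integral
\begin{equation}\label{fp}
c_\gamma\lim_{\ve\to0}\Big[\int_{|z-x|>\ve}\frac{u(z)\ud z}{|z-x|^{4+2\sigma}}-\frac{\pi u(x)}{(1+\sigma)\ve^{2+2\sigma}}-\frac{\pi\Delta u(x)}{4\sigma\ve^{2\sigma}}\Big],
\qquad c_\gamma=\frac{4^\gamma\gamma\lambda_\gamma}{\pi}>0 .
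\end{equation}
This is the normalized scattering operator of $X$ at $s=1+\gamma$; see \cite{GZ,Perry}. We shall only use \eqref{defP}.

In local coordinates on $\Sigma$, the kernel of $u\mapsto(-\Delta)^\gamma u$ is
\begin{equation}\label{kernel}
c_\gamma\sum_{T\in G}\frac{|T'(z)|^{2+\sigma}}{|y-Tz|^{4+2\sigma}} .
\end{equation}
It is symmetric, and smooth and positive off the diagonal of $\Sigma\times\Sigma$. Near the diagonal the terms with $T\ne1$ have a smooth sum. Thus $P_{2\gamma}$ is a self-adjoint elliptic operator with principal symbol $|\xi|^{2\gamma}$. Its bilinear form $E[\cdot,\cdot]$ is continuous on $H^\gamma(\Sigma)$, $E$ is weakly lower semicontinuous, and
\begin{equation}\label{garding}
E[f]\geqslant c\|f\|_{H^\gamma}^2-C\|f\|_{L^2}^2 .
\end{equation}
For $\hat h=f^{-2/\sigma}h$, formula \eqref{defP} gives
\begin{equation}\label{cov}
\hat P_{2\gamma}\varphi=f^{p}P_{2\gamma}(f\varphi),\qquad E_{\hat h}[\varphi]=E_h[f\varphi],\qquad p:=\frac{2+\sigma}{\sigma}.
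\end{equation}
We also recall that $C^{1,\alpha}(\Sigma)\subset H^\gamma(\Sigma)\subset C^{0,\sigma}(\Sigma)$ for $\alpha>\sigma$, the first inclusion being compact.

\subsection{The relation between $P_3$ and $\sB$}

The next fact is known in greater generality \cite{CC,Case2}. Here it has a short direct proof.

\begin{prop}\label{prop:ext}
Let $\bar g=r^2g_+$ be a minimal compactification and $h=\bar g|_{T\Sigma}$. Every $f\in C^\infty(\Sigma)$ has an extension $U_f\in\cN$ with $P_4U_f=0$ and $\sB U_f=2P_3f$.
\end{prop}

\begin{proof}
Define $u$ by \eqref{lift} with $\sigma=1/2$. On the upper half-space put
\[
V(y,t)=\frac3{2\pi}\int_{\R^2}\frac{t^3u(z)}{(t^2+|y-z|^2)^{5/2}}\ud z .
\]
This function is biharmonic, and $t^{-1/2}V$ is $G$-invariant because $u\circ T=|T'|^{1/2}u$.

Near a point of $\Omega$, split $u$ into a function in $C_c^\infty$ and a function vanishing near that point. On the first part the integral acts by the Fourier multiplier
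\[
(1+t|\xi|)e^{-t|\xi|}=1-\tfrac12t^2|\xi|^2+\tfrac13t^3|\xi|^3+\cdots .
\]
On the second part we differentiate under the integral sign and use $c_{3/2}=9/(2\pi)$. We find that $V$ is smooth up to $\Omega$, where
\[
V=u,\qquad\pa_tV=0,\qquad\pa_t\Delta V=2(-\Delta)^{3/2}u .
\]
The flat metric is locally a minimal compactification. By conformal covariance, $U_f=(r/t)^{1/2}V$ has the required properties.
\end{proof}

\section{The fourth order trace inequality}\label{S3}

\subsection{Reduction to the boundary}

\begin{prop}\label{prop:reduce}
If $\delta\leqslant3/2$, then for $U\in\cN$ and $f=U|_\Sigma$,
\[
\cE[U]\geqslant\cE[U_f]=2\int_\Sigma fP_3f\ud V_h .
\]
If $\delta>3/2$, there is $0\leqslant W\in C_c^\infty(X)$ with $\cE[W]<0$.
\end{prop}

\begin{proof}
The Paneitz operator of $g_+$ is $(-\Delta_{g_+}-\frac34)(-\Delta_{g_+}+\frac54)$. For $W\in C_c^\infty(X)$ and $\phi=r^{-1/2}W$, conformal covariance gives
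\begin{equation}\label{interior}
\cE[W]=\int_X\Big(-\Delta_{g_+}\phi-\frac34\phi\Big)\Big(-\Delta_{g_+}\phi+\frac54\phi\Big)\ud V_{g_+}.
\end{equation}

Let $\delta\leqslant3/2$. By \eqref{sullivan} and the spectral theorem, \eqref{interior} is nonnegative. By density, $\cE\geqslant0$ on $H_0^2(X,\bar g)$. This space contains $W=U-U_f$. From \eqref{green} and Proposition \ref{prop:ext} we get $\cE[U_f,W]=0$ and $\cE[U_f]=2\int_\Sigma fP_3f$. The first assertion follows.

Let $\delta>3/2$, and let $\phi_0>0$ be the $L^2$ eigenfunction for $\lambda_0<3/4$. Take a smooth $\eta\geqslant0$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The gradient and Laplacian of $\eta(r/\ve)$ with respect to $g_+$ are bounded uniformly in $\ve$. Hence, for $\phi=\eta(r/\ve)\phi_0$, the integral \eqref{interior} tends to $(\lambda_0-\frac34)(\lambda_0+\frac54)\|\phi_0\|_{L^2}^2<0$ as $\ve\to0$.
\end{proof}

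\subsection{Outline of the proof}

By Proposition \ref{prop:reduce}, $S(X)=2Y_{3/2}(X)$ when $\delta\leqslant3/2$. The main task is therefore Theorem \ref{thm:positive}. By \eqref{cov}, it amounts to showing that $E_h[1]\geqslant0$ for every conformal metric $h$.

For $\kappa>0$, let $h_\kappa=f_\kappa^{-2/\sigma}h$ be the smallest conformal metric that lies above $h$ and has Gauss curvature at least $-\kappa$. For large $\kappa$ we have $f_\kappa=1$. As $\kappa$ decreases, $f_\kappa$ decreases, and it moves only where the curvature equals its minimum $-\kappa$. We shall prove that $P_{2\gamma}f_\kappa\geqslant0$ at such points, so $E[f_\kappa]$ decreases as well. Since $\Sigma$ contains no sphere, the Gauss--Bonnet formula identifies the limit as $\kappa\to0$, and this limit has nonnegative energy.

\section{A comparison between $P_{2\gamma}$ and the Gauss curvature}\label{S4}

No group is involved in this section, and $P_{2\gamma}$ is the operator of the round sphere.

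\begin{thm}\label{thm:point}
Let $\rho\geqslant0$ be continuous on $\S^2$, and of class $W^{2,q}_{\rm loc}$ on $O=\{\rho>0\}$ for some $q>2$. Let $\kappa\geqslant0$, and suppose that the Gauss curvature $K$ of $\rho^{-2}g_{\S^2}$ satisfies $K\geqslant-\kappa$ almost everywhere in $O$. If $\rho$ is smooth near $x\in O$ and $K(x)=-\kappa$, then
\[
P_{2\gamma}(\rho^\sigma)(x)\geqslant0 .
\]
If equality holds, then $K=-\kappa$ almost everywhere in $O$, and $\S^2\setminus O$ is a closed round disc when $\kappa>0$ and a single point when $\kappa=0$.
\end{thm}

\subsection{An integral formula}

After a M\"obius transformation, $x$ is the origin of a coordinate $z$ in which the metric is $v_0^{-2}|\mathrm{d}z|^2$, with $v_0(0)=1$ and $\nabla v_0(0)=0$. Then $\Delta v_0(0)=K(x)=-\kappa$. The number $P_{2\gamma}(\rho^\sigma)(x)$ is a positive multiple of $(-\Delta)^\gamma(v_0^\sigma)(0)$.

Send $x$ to infinity by setting $v(y)=|y|^2v_0(y/|y|^2)$. The function $v$ is continuous and nonnegative on $\R^2$, and
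\begin{equation}\label{curv}
\Delta\log v=Kv^{-2}\geqslant-\kappa v^{-2}\qquad\text{in }\{v>0\}.
\end{equation}
With $\theta=y/|y|$, Taylor's formula gives
\begin{equation}\label{asym}
v(y)=|y|^2-\frac\kappa4+b_2(\theta)+\frac{b_3(\theta)}{|y|}+O(|y|^{-2})\qquad\text{as }|y|\to\infty .
\end{equation}
Here $b_2$ is a trace-free quadratic form and $b_3$ is a cubic form, so both have mean zero on the circle. The expansion may be differentiated. For $t>0$ put
\[
\mu(t)=|\{v<t\}|,\qquad\mu_0(t)=\pi\Big(t+\frac\kappa4\Big).
\]
The zero set of $v$ is included in $\{v<t\}$.

\begin{lem}\label{lem:formula}
We have $\mu(t)-\mu_0(t)=O(1/t)$ as $t\to\infty$, and
\begin{equation}\label{formula}
(-\Delta)^\gamma(v_0^\sigma)(0)=c_\gamma\sigma\int_0^\infty\big(\mu_0(t)-\mu(t)\big)t^{\sigma-1}\ud t .
\end{equation}
\end{lem}

\begin{proof}
For large $t$, the set $\{v<t\}$ is bounded by a radial graph
\[
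|y|^2=t+\kappa/4-b_2(\theta)-b_3(\theta)t^{-1/2}+O(1/t).
\]
Integration in $\theta$ gives the first claim. Since $0<\sigma<1$, the integral in \eqref{formula} converges.

Invert the variable in \eqref{fp} and use $\Delta(v_0^\sigma)(0)=-\sigma\kappa$. With $\tau=R^2-\kappa/4$, we obtain
\begin{align*}
c_\gamma^{-1}(-\Delta)^\gamma(v_0^\sigma)(0)
&=\lim_{R\to\infty}\Big[\int_{B_R}v^\sigma\ud y-\frac{\pi R^{2+2\sigma}}{1+\sigma}+\frac{\pi\kappa}4R^{2\sigma}\Big]\\
&=\lim_{R\to\infty}\Big[\int_{B_R}v^\sigma\ud y-\frac{\pi\tau^{1+\sigma}}{1+\sigma}\Big].
\end{align*}
The symmetric difference of $B_R$ and $\{v<\tau\}$ has bounded area, and $v^\sigma-\tau^\sigma=O(\tau^{\sigma-1})$ on it. Therefore
\[
\int_{B_R}(v^\sigma-\tau^\sigma)\ud y=\int_{\{v<\tau\}}(v^\sigma-\tau^\sigma)\ud y+o(1)=-\sigma\int_0^\tau\mu(t)t^{\sigma-1}\ud t+o(1).
\]
On the other hand,
\[
\tau^\sigma|B_R|-\frac{\pi\tau^{1+\sigma}}{1+\sigma}=\sigma\int_0^\tau\mu_0(t)t^{\sigma-1}\ud t .
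\]
Adding the last two identities proves \eqref{formula}.
\end{proof}

\subsection{An area estimate}

\begin{lem}\label{lem:area}
We have $\mu(t)\leqslant\mu_0(t)$ for all $t>0$. If $\mu=\mu_0$, then $K=-\kappa$ almost everywhere in $\{v>0\}$, and for almost every $t$ the set $\{v<t\}$ agrees with a disc up to a null set.
\end{lem}

\begin{proof}
Introduce
\[
a(t)=\int_{\{v\geqslant t\}}v^{-2}\ud y,\qquad I(t)=\int_{\R^2}\max(v,t)^{-2}\ud y .
\]
Both are finite by \eqref{asym}, and
\begin{equation}\label{aI}
I(t)=a(t)+\frac{\mu(t)}{t^2}=2\int_t^\infty\frac{\mu(s)}{s^3}\ud s .
\end{equation}
In particular, $I$ is locally Lipschitz and $a'=-\mu'/t^2$ almost everywhere.

\medskip\noindent\emph{Step 1. A differential inequality.}
Let $\eta$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $\infty$. The flux of $\nabla\log v$ through large circles tends to $4\pi$. Multiplying \eqref{curv} by $\eta(v)$ gives
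\begin{equation}\label{flux}
\int\eta'(v)\frac{|\nabla v|^2}{v}\ud y=4\pi-\int\eta(v)\frac K{v^2}\ud y\leqslant\int_0^\infty\eta'(t)\big(4\pi+\kappa a(t)\big)\ud t .
\end{equation}
By the coarea formula, for almost every $t$,
\[
\int_{\{v=t\}}|\nabla v|\ud\mathcal H^1\leqslant t(4\pi+\kappa a),\qquad\int_{\{v=t\}}\frac{\ud\mathcal H^1}{|\nabla v|}\leqslant\mu'(t).
\]
The planar isoperimetric inequality and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{iso}
4\pi\mu\leqslant\mathcal H^1(\{v=t\})^2\leqslant t(4\pi+\kappa a)\mu' .
\end{equation}
Put $\psi(a)=2a+\kappa a^2/(4\pi)$. Then \eqref{iso} says that $-(\psi\circ a)'\geqslant2\mu/t^3$ almost everywhere. The function $\psi\circ a$ is nonincreasing and tends to zero at infinity. Hence, by \eqref{aI},
\begin{equation}\label{bol}
\psi(a(t))\geqslant I(t)\qquad\text{for all }t>0 .
\end{equation}

\medskip\noindent\emph{Step 2. Comparison from infinity.}
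The functions associated with $\mu_0$ by \eqref{aI} are
\[
a_0=\frac\pi t,\qquad I_0=\frac{2\pi}t+\frac{\pi\kappa}{4t^2}=\psi(a_0).
\]
Let $D=t^2(I-I_0)$. Then $D'=2t(a-a_0)$ almost everywhere, and $D\to0$ at infinity by Lemma \ref{lem:formula}. Wherever $D>0$, \eqref{bol} gives $\psi(a)>\psi(a_0)$, so $D'>0$. If $D$ were positive at one point, it would increase from that point on and could not tend to zero. Thus $I\leqslant I_0$.

By \eqref{aI},
\[
t^{-2}(\mu-\mu_0)=(I-I_0)-(a-a_0).
\]
If $a\geqslant a_0$, the right side is nonpositive. If $a<a_0$, then $I-I_0\leqslant\psi(a)-\psi(a_0)\leqslant2(a-a_0)$, and the right side is negative. Hence $\mu\leqslant\mu_0$.

\medskip\noindent\emph{Step 3. Equality.}
If $\mu=\mu_0$, then $a=a_0$ and the two ends of \eqref{iso} coincide. So equality holds in the isoperimetric inequality for almost every $t$, and in \eqref{flux} for every $\eta$. These are the two assertions.
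\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}

The inequality follows from Lemmas \ref{lem:formula} and \ref{lem:area}.

If equality holds, then $\mu=\mu_0$ almost everywhere, and hence everywhere by monotonicity. Thus $K=-\kappa$. For almost every $t$, the open set $\{v<t\}$ agrees up to a null set with an open disc $D_t$ of area $\mu_0(t)$. By continuity of $v$,
\[
\{v<t\}\subset\overline{D_t}\subset\{v\leqslant t\}.
\]
So $\{v=0\}$ is the intersection of a nested family of closed discs whose areas tend to $\pi\kappa/4$. It is a closed disc if $\kappa>0$ and a point if $\kappa=0$.\qed

\section{Positivity of the energy on the conformal infinity}\label{S5}

In this section $X\neq\H^3$. For $0\leqslant f\in C(\Sigma)$, let $K_f$ be the Gauss curvature of $f^{-2/\sigma}h$ on $\{f>0\}$, whenever it is defined. The lift of this metric is $\rho^{-2}g_{\S^2}$, where $\rho$ is continuous on $\S^2$ and vanishes on $\Lambda$. By \eqref{defP}, Theorem \ref{thm:point} has the following consequence.
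\begin{quote}
$(*)$ Suppose $f\in W^{2,q}_{\rm loc}(\{f>0\})$ with $q>2$, and $K_f\geqslant-\kappa$ with $\kappa\geqslant0$. Then $P_{2\gamma}f(x)\geqslant0$ at every $x$ near which $f$ is smooth and positive and at which $K_f(x)=-\kappa$.
\end{quote}

Let $K_h$ be the curvature of $h$, and fix $\kappa_0>0$ with $K_h\geqslant-\kappa_0$.

\begin{lem}\label{lem:obstacle}
For $0<\kappa\leqslant\kappa_0$ there are functions $w_\kappa\geqslant0$, lying in $W^{2,q}(\Sigma)$ for all $q<\infty$, such that $f_\kappa=e^{-\sigma w_\kappa}$ has the following properties.
\begin{enumerate}
\item[(1)] $K_{f_\kappa}\geqslant-\kappa$ almost everywhere. On $O_\kappa=\{w_\kappa>0\}$ the function $f_\kappa$ is smooth and $K_{f_\kappa}=-\kappa$.
\item[(2)] $w_{\kappa_0}=0$, and $w_\kappa\leqslant w_{\kappa'}\leqslant w_\kappa+\frac12\log(\kappa/\kappa')$ for $\kappa'<\kappa$.
\item[(3)] As $\kappa\to0$, $f_\kappa$ converges in $H^\gamma(\Sigma)$ to a smooth function $f_0$. On each component, either $f_0=0$, or $f_0>0$ and $K_{f_0}=0$.
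\end{enumerate}
\end{lem}

\begin{proof}
Let $w_\kappa$ minimize the strictly convex and coercive functional
\[
\int_\Sigma\big(|\nabla w|^2+2K_hw+\kappa e^{2w}\big)\ud V_h
\]
over $0\leqslant w\in H^1(\Sigma)$. By the Moser--Trudinger inequality, $e^{2w_\kappa}\in L^q$ for all $q<\infty$. The solution of an obstacle problem with zero obstacle and right side in $L^q$ belongs to $W^{2,q}$; see \cite[Chapter IV]{KS}. Thus, almost everywhere,
\begin{equation}\label{obst}
-\Delta w_\kappa+K_h+\kappa e^{2w_\kappa}\geqslant0,\qquad
\Delta w_\kappa=(K_h+\kappa e^{2w_\kappa})\one_{O_\kappa}.
\end{equation}
Since $K_{f_\kappa}=e^{-2w_\kappa}(K_h-\Delta w_\kappa)$, this proves (1).

Any $\tilde w\geqslant0$ in $W^{2,q}$ satisfying the inequality in \eqref{obst} lies above $w_\kappa$. To see this, subtract the two relations and test with $(w_\kappa-\tilde w)_+$, which vanishes outside $O_\kappa$. Now $0$ is such a supersolution for $\kappa_0$, the function $w_{\kappa'}$ is one for $\kappa$, and $w_\kappa+\frac12\log(\kappa/\kappa')$ is one for $\kappa'$. This proves (2).

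By (2), $\kappa e^{2w_\kappa}\leqslant\kappa_0$. Hence $\Delta w_\kappa$ is uniformly bounded, and on each component $w_\kappa$ minus its mean is bounded in $W^{2,q}$. So $f_\kappa$ is bounded in $W^{2,q}$ for every $q$. Being monotone in $\kappa$, it converges in $H^\gamma$.

Fix a component $\Sigma_0$. If the mean of $w_\kappa$ on $\Sigma_0$ tends to infinity, then $f_0=0$ there. Otherwise $w_\kappa$ converges to a function $w_0$ with $K_h-\Delta w_0\geqslant0$. The integral of this function is $2\pi\chi(\Sigma_0)\leqslant0$, so it vanishes. This proves (3).
\end{proof}

\begin{prop}\label{prop:nonneg}
We have $E[f]\geqslant0$ for all $0\leqslant f\in H^\gamma(\Sigma)$.
\end{prop}

\begin{proof}
Smooth positive functions are dense in this cone. By \eqref{cov}, it suffices to show $E[1]\geqslant0$ for an arbitrary choice of $h$.

Let $0<\kappa'<\kappa\leqslant\kappa_0$ and $\varphi=f_\kappa-f_{\kappa'}$. By Lemma \ref{lem:obstacle}(2),
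\[
0\leqslant\varphi\leqslant\frac\sigma2\log\frac\kappa{\kappa'},\qquad\varphi=0\quad\text{outside }O_{\kappa'} .
\]
By $(*)$, $P_{2\gamma}f_{\kappa'}\geqslant0$ in $O_{\kappa'}$. We claim that
\begin{equation}\label{cross}
E[f_{\kappa'},\varphi]\geqslant0 .
\end{equation}
On a component contained in $O_{\kappa'}$ no approximation is needed. On the others, let $d$ be the distance to the complement of $O_{\kappa'}$, and fix $\alpha\in(\sigma,1)$. The nonnegative $C^{1,\alpha}$ function $\varphi$ vanishes together with its gradient on $\{d=0\}$. Therefore
\[
\varphi\leqslant Cd^{1+\alpha},\qquad|\nabla\varphi|\leqslant Cd^\alpha .
\]
Choose smooth cut-offs $0\leqslant\eta_\ve\leqslant1$ that vanish on $\{d\leqslant\ve\}$, equal $1$ on $\{d\geqslant2\ve\}$, and satisfy $|\nabla^j\eta_\ve|\leqslant C\ve^{-j}$ for $j=1,2$. Then $\eta_\ve\varphi$ is bounded in $C^{1,\alpha}$ and converges uniformly to $\varphi$, so it converges in $H^\gamma$. It is nonnegative with compact support in $O_{\kappa'}$, so $E[f_{\kappa'},\eta_\ve\varphi]\geqslant0$. This proves \eqref{cross}.

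From \eqref{cross} and \eqref{garding} we get
\[
E[f_\kappa]-E[f_{\kappa'}]=2E[f_{\kappa'},\varphi]+E[\varphi]\geqslant-C\log^2(\kappa/\kappa'),
\]
with $C$ independent of $\kappa$ and $\kappa'$. Divide $[\kappa',\kappa]$ into $N$ intervals of equal logarithmic length and add these inequalities. The total error is $O(1/N)$. Letting $N\to\infty$ gives $E[f_\kappa]\geqslant E[f_{\kappa'}]$.

Consequently $E[1]=E[f_{\kappa_0}]\geqslant E[f_0]$. By Lemma \ref{lem:obstacle}(3) and $(*)$ with $\kappa=0$, we have $P_{2\gamma}f_0\geqslant0$ on $\{f_0>0\}$. Hence $E[f_0]\geqslant0$.
\end{proof}

\begin{lem}\label{lem:fuchs}
Let $X$ be Fuchsian, $h$ hyperbolic, and $\one_\pm$ the characteristic functions of $\Sigma_\pm$. Then $P_{2\gamma}\one_\pm=\lambda_\gamma\one_\mp$.
\end{lem}

\begin{proof}
Apply \eqref{formula} with $\kappa=1$ at a point of $\Sigma_+$. For $f=\one_+$ we have $v=(|y|^2-\frac14)_+$ and $\mu=\mu_0$. So $P_{2\gamma}\one_+=0$ there. For $f=1$ we have $v=\big||y|^2-\frac14\big|$ and $\mu_0-\mu=\pi(\frac14-t)_+$. So $P_{2\gamma}1=c_\gamma\pi4^{-\gamma}/\gamma=\lambda_\gamma$. The same argument applies on $\Sigma_-$.
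\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:positive}.}
The inequality is Proposition \ref{prop:nonneg}. By Lemma \ref{lem:fuchs}, the functions described in the theorem have zero energy.

Conversely, let $0\leqslant f\in H^\gamma(\Sigma)$ with $f\not\equiv0$ and $E[f]=0$. Since $f$ minimizes $E$ on the cone, $P_{2\gamma}f=0$ on the open set $\{f>0\}$. In particular $f$ is smooth there. We first show that
\begin{equation}\label{Kzero}
K_f(x)\to0\qquad\text{as }x\text{ tends to the boundary of }\{f>0\}\text{ in }\Sigma .
\end{equation}

Let $u$ be given by \eqref{lift}, and let $x_j\to x_\infty\in\Omega\cap\R^2$ with $u(x_j)>0=u(x_\infty)$. Put
\[
d_j=\operatorname{dist}(x_j,\{u=0\}),\qquad u_j(y)=d_j^{-\sigma}u(x_j+d_jy).
\]
Smooth functions are dense in $H^\gamma\subset C^{0,\sigma}$. Hence $|u(y)-u(z)|=o(|y-z|^\sigma)$ uniformly near $x_\infty$, and $u_j\to0$ locally uniformly. The H\"older bound near $x_\infty$ and the growth of $u$ also give $u_j\leqslant C(1+|y|)^{2\sigma}$. Therefore
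\[
\int_{\R^2}u_j(1+|y|)^{-4-2\sigma}\ud y\to0 .
\]
Since $(-\Delta)^\gamma u_j=0$ in $B_1$, interior elliptic estimates show that $u_j\to0$ in $C^2(B_{1/2})$. Now
\[
K_f(x_j)=\sigma^{-1}u_j^{2/\sigma-2}\big(u_j\Delta u_j-|\nabla u_j|^2\big)\Big|_{y=0},
\]
and $2/\sigma>2$. This proves \eqref{Kzero}.

\medskip\noindent\emph{Case 1. $K_f\geqslant0$ on $\{f>0\}$.}
Take a component $\Sigma_0$ on which $f\not\equiv0$. In local coordinates, $\log u$ is continuous with values in $[-\infty,\infty)$ and subharmonic where it is finite. So it is subharmonic, and by connectedness locally integrable. Thus $K_h+\sigma^{-1}\Delta\log f$ is a nonnegative measure on $\Sigma_0$, of mass $2\pi\chi(\Sigma_0)\leqslant0$. It must vanish, so $f>0$ and $K_f=0$ on $\Sigma_0$.

The equality case of Theorem \ref{thm:point} now applies with $\kappa=0$. It says that the zero set of $\rho$ is a single point. This set contains $\Lambda$, a contradiction.

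\medskip\noindent\emph{Case 2. $K_f$ is negative somewhere.}
By \eqref{Kzero}, $K_f$ attains a minimum $-\kappa<0$ at a point of $\{f>0\}$, and $P_{2\gamma}f=0$ there. By Theorem \ref{thm:point}, $K_f\equiv-\kappa$ and the preimage of $\{f>0\}$ in $\Omega$ is a round disc. This disc is $G$-invariant. By \eqref{Kzero} again, $\{f>0\}$ has no boundary in $\Sigma$, so it is compact. Hence $X$ is Fuchsian and $f$ has the stated form.\qed

\section{Extremal functions}\label{S6}

For Fuchsian $X$ we take $h$ to be hyperbolic and write $f_\pm=f\one_\pm$. Let $\mathcal K$ be the smooth positive kernel of $P_{2\gamma}$ on $\Sigma_+\times\Sigma_-$; see \eqref{kernel}. By Lemma \ref{lem:fuchs}, its integral in either variable equals $\lambda_\gamma$. Applying Theorem \ref{thm:positive} to $f_+$ and $f_-$ gives
\begin{equation}\label{two}
E[f]\geqslant2\int_{\Sigma_+}\int_{\Sigma_-}\mathcal K(x,y)f(x)f(y)\ud V_h(y)\ud V_h(x)\qquad\text{for }f\geqslant0 .
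\end{equation}

\begin{lem}\label{lem:blow}
Let $X\neq\H^3$. Suppose $0\leqslant f_j\in H^\gamma(\Sigma)$, $m_j=\|f_j\|_{L^2}\to\infty$ and $E[f_j]=o(m_j^2)$. Then $X$ is Fuchsian. After passing to a subsequence and relabelling the components, $f_j/m_j\to c\one_+$ uniformly, with $c>0$.
\end{lem}

\begin{proof}
By \eqref{garding}, $f_j/m_j$ is bounded in $H^\gamma$. A subsequence converges weakly and uniformly to a nonnegative function of unit $L^2$ norm and nonpositive energy. Theorem \ref{thm:positive} identifies the limit.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:yamabe}.}
The case $X=\H^3$ is Theorem A. Let $X\neq\H^3$, and fix a smooth positive function $k$ on $\Sigma$.

\medskip\noindent\emph{Existence.}
Let $f_j>0$ be a minimizing sequence for $E$ under the constraint $\int_\Sigma kf^{-2/\sigma}\ud V_h=1$. By Jensen's inequality, the integral of $f_j$ over each component is bounded below by a positive constant. If $m_j=\|f_j\|_{L^2}\to\infty$ along a subsequence, then Lemma \ref{lem:blow} and \eqref{two} give $E[f_j]\geqslant cm_j\to\infty$, which is impossible. So $f_j$ is bounded in $L^2$, and by \eqref{garding} in $H^\gamma$.

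A subsequence converges weakly and uniformly to some $f\geqslant0$. By Fatou's lemma, $f^{-2/\sigma}$ is integrable. If $f(x_0)=0$, the embedding into $C^{0,\sigma}$ would give $f^{-2/\sigma}\geqslant c\operatorname{dist}(\cdot,x_0)^{-2}$ near $x_0$, which is not integrable. Hence $f>0$, the constraint passes to the limit, and $f$ is a minimizer.

By Theorem \ref{thm:positive}, $E[f]>0$. The Euler--Lagrange equation is
\[
P_{2\gamma}f=E[f]\,kf^{-p},
\]
and $f$ is smooth by ellipticity. Taking $k=1$ shows that $Y_\gamma(X)$ is positive and attained. For general $k$, a constant multiple of $f$ solves $P_{2\gamma}f=kf^{-p}$. By \eqref{cov}, the corresponding metric has $Q_{2\gamma}=-k/\sigma$.

\medskip\noindent\emph{Compactness.}
Let $f_j$ be positive solutions of $P_{2\gamma}f=kf^{-p}$, and put $m_j=\|f_j\|_{L^2}$. Testing with $1$ and with $f_j$, and using H\"older's inequality, we get
\begin{equation}\label{apriori}
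\int_\Sigma f_j^{-p}\ud V_h\leqslant Cm_j,\qquad E[f_j]=\int_\Sigma kf_j^{1-p}\ud V_h\leqslant Cm_j^{1-1/p}.
\end{equation}
Suppose $m_j\to\infty$. Then Lemma \ref{lem:blow} applies, and testing with $\one_+$ gives
\[
\lambda_\gamma\int_{\Sigma_-}f_j\ud V_h=\int_{\Sigma_+}kf_j^{-p}\ud V_h\leqslant Cm_j^{-p}.
\]
By Jensen's inequality, $\int_{\Sigma_-}f_j^{-p}\geqslant cm_j^{p^2}$. Since $p>1$, this contradicts \eqref{apriori}.

So $f_j$ is bounded in $H^\gamma$ and $f_j^{-p}$ is bounded in $L^1$. As $p\sigma>2$, the argument used for existence shows that every uniform limit is positive. Elliptic regularity then gives bounds in every $C^l$ norm.

\medskip\noindent\emph{The Fuchsian constant.}
Here $|\Sigma|=2\pi|\chi(\Sigma)|$ and $|\Sigma_\pm|=|\Sigma|/2$. The measure $2\mathcal K\ud V_h\ud V_h/(\lambda_\gamma|\Sigma|)$ on $\Sigma_+\times\Sigma_-$ is a probability measure with uniform marginals. From \eqref{two} and two applications of Jensen's inequality,
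\[
E[f]\geqslant\lambda_\gamma|\Sigma|\exp\Big(\frac2{|\Sigma|}\int_\Sigma\log f\ud V_h\Big)\geqslant\lambda_\gamma|\Sigma|^{\gamma}\Big(\int_\Sigma f^{-2/\sigma}\ud V_h\Big)^{-\sigma}.
\]
The second inequality is strict unless $f$ is constant on $\Sigma$. Constants give equality throughout, by Lemma \ref{lem:fuchs}.\qed

\medskip
\noindent\textbf{Completion of the proof of Theorem \ref{thm:trace}.}
Let $\delta\leqslant3/2$. Proposition \ref{prop:reduce} shows that $S(X)=2Y_{3/2}(X)$, and that $U_f$ gives equality in \eqref{trace} whenever $f$ attains $Y_{3/2}(X)$. Part (1) follows from Theorem A and Theorem \ref{thm:yamabe}; note that $\delta=1$ for Fuchsian $X$.

If $\delta>3/2$, take $W$ from Proposition \ref{prop:reduce}. Then $\cE[1+tW]\to-\infty$ as $t\to\infty$, which proves (2).\qed

\medskip
The trace inequality can be restated as a sharp curvature inequality. Let $R$ and $\mathring{\rm Ric}$ denote the scalar and trace-free Ricci curvatures.

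\begin{cor}
If $\delta\leqslant3/2$, every minimal compactification $\bar g$ of $X$ satisfies
\[
|\Sigma|_{\bar g}^{1/2}\int_X\Big(|\mathring{\rm Ric}|^2-\frac5{192}R^2\Big)\ud V_{\bar g}\geqslant S(X).
\]
The integral is nonpositive for some minimal compactification if and only if $X=\H^3$ or $\delta>3/2$.
\end{cor}

\begin{proof}
The integral equals $\int_X(|A|^2-\frac34J^2)\ud V_{\bar g}=\cE_{\bar g}[1]$, so the inequality is \eqref{trace} with $U=1$. It shows that the integral is positive when $X\ne\H^3$ and $\delta\leqslant3/2$. For $X=\H^3$ the integral is negative on the hemisphere. For $\delta>3/2$ it is negative on $U^{-4}\bar g$, where $U$ is a positive function of negative energy given by Theorem \ref{thm:trace}(2).
\end{proof}

\begin{rem}
Both the range of $\gamma$ and the dimension matter.

For $2<\gamma<3$ the sharp inequality on $\S^2$ still holds \cite{FKT}. Lemma \ref{lem:fuchs} remains valid by analytic continuation in $\gamma$, but now $\lambda_\gamma<0$. The functions $\one_++\ve\one_-$ show that $Y_\gamma(X)=-\infty$ for Fuchsian $X$.

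For a Fuchsian quotient of $\H^4$ and $3/2<\gamma<2$, the value of $P_{2\gamma}\one_+$ on $\Sigma_+$ is a positive multiple of the finite part integral
\[
\frac1{\Gamma(-\gamma)}\,\mathrm{f.p.}\!\int_{\R^3}(|y|^2-1)_+^{\gamma-3/2}\ud y=\frac{2\pi\,\Gamma(\gamma-\frac12)}{\Gamma(-\frac12)}<0 .
\]
The same test functions show that the corresponding invariant is again $-\infty$.
\end{rem}

\begin{rem}
Two questions remain open here. We do not know whether the metric of constant $Q_{2\gamma}$-curvature is unique up to scaling when $X\ne\H^3$. Nor do we know whether the Fuchsian value is the least value of $Y_\gamma$ among quasi-Fuchsian manifolds of a given genus.
\end{rem}

\end{document}
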